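\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionprime}{Assumption 4$'$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A short proof of asymptotic normality for semiparametric M-estimation with overparameterized neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
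We consider semiparametric $M$-estimation in which the nuisance function is fitted by a wide ReLU network trained by penalized gradient flow. Yan, Chen and Yao (2025) showed that the trained network attains the nonparametric rate up to a logarithm, and that the estimator of the finite-dimensional parameter is $\sqrt n$-consistent and asymptotically normal. We give a short, self-contained proof of their theorem. Convexity of the loss keeps the network close to a kernel flow, and it confines the statistical analysis to a single Hilbert ball, where one Gaussian comparison gives both conclusions. No eigenvalue asymptotics, entropy bounds or peeling are needed, and the required facts about the network and its kernel are proved from the definitions. The argument also removes the logarithm from the rate, drops the boundedness hypotheses on the estimator, and reduces the required width from exponential to polynomial in the training time.
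\end{abstract}

\section{Introduction}
\subsection{Literature review}

A semiparametric model couples a vector of interest with an unknown function. The aim is to estimate the vector at rate $n^{-1/2}$, although the function can only be learned more slowly. For penalized estimators over a linear space, this is classically achieved by differentiating the criterion along a least favorable direction \citep{mammen,chengshang}. A neural network does not range over a linear space, and its tangent space need not contain that direction.

Wide networks offer a way around this obstacle, because near a random initialization they behave like linear models governed by the neural tangent kernel (NTK) of \citet{jacot}. Quantitative versions are due to \citet{allenzhu} and \citet{arora}. Versions uniform in the input were applied to least squares by \citet{li} and \citet{zhou}. The reproducing kernel Hilbert space (RKHS) of the NTK is usually identified through its spherical harmonic expansion \citep{bietti}. For kernel regression with additive noise and a general loss, \citet{kalogridis} recently obtained sharp rates from a sup-norm embedding, symmetrization and contraction. These works on networks and kernels do not treat a parametric component.

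\citet{ycy}, henceforth YCY, brought the two subjects together. Their Theorem 3.1 gives a nonparametric rate and parametric asymptotic normality for the output of gradient flow. It allows a general convex loss, an unbounded network output, and a true function outside the RKHS. We know of no other proof of this theorem.

\subsection{Difficulties and main contributions}

The argument of YCY has three parts. (We follow the account in their main text and have not consulted their supplement.) They identify the RKHS with a Sobolev space. They compare the network with a kernel flow, at a cost in width that is exponential in the training time. They then handle unbounded candidate functions by peeling, interpolation and entropy bounds. This suggests the following question.
\begin{quote}
\emph{How much of this machinery is needed if the convexity of the loss is used throughout?}
\end{quote}
We show that each part can be replaced by a direct estimate.

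\begin{itemize}
\item On the side of optimization, the penalty keeps the weights in a ball whose radius does not depend on time. The network then solves the kernel flow equation up to a small forcing term. Convex gradient flows are nonexpansive \citep{brezis}, so the error grows only linearly. The estimate of the tangent kernel on that ball is proved in full. It uses the conditioning device of \citet{arora} and the count of sign changes of \citet{allenzhu}. We integrate out the last layer first, which reduces the backward pass to a recursion for traces.

\item On the side of statistics, only two facts about the RKHS are needed. The first is a sharp sup-norm inequality, which follows from a Lipschitz bound on the kernel. The second is an approximation bound, which follows by writing a Sobolev function as a superposition of step ridge functions, an idea found in \citet{ito}, \citet{bach}, \citet{liu} and \citet{he}. Localization by convexity \citep{hjort,geer} then leaves one ball to examine, on which all functions are uniformly close to the truth. One contraction estimate on this ball, by Gaussian comparison as in \citet{bartlett}, controls both the loss and the efficient score. The closest precedent for the rate argument is \citet{kalogridis}, and the score argument follows the pattern of \citet{mammen}.
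\end{itemize}
The individual devices are thus known. Our contribution is to show that they suffice for the whole theorem, in a somewhat stronger form. No result of YCY is used in the proofs.

\subsection{Notation and organization}

We write $P$ and $\Pn$ for the population and empirical means, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_2$ for the norm of $L^2(P_X)$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The Sobolev space $\cW^{\alpha,2}(\Omega)$ consists of the restrictions of functions in $\cW^{\alpha,2}(\R^d)$, taken continuous when $\alpha>d/2$. Positive constants $c,C$ may change from line to line. They may depend on the model and the depth, but not on the sample, $n$, $\lambda$, the width, the training time or the confidence level.

Section 2 defines the estimator and compares it with a kernel estimator. Section 3 states the main theorem, and Section 4 gives an example. All proofs are in the Appendix.

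\section{Neural M-estimation and its kernel counterpart}

We observe $n$ independent copies of $O=(Y,Z,X)\in\R\times\R^p\times\R^d$.

\begin{assumption}[Design]\label{a:design}
$Z$ is bounded. The support $\Omega$ of $X$ is the closure of a bounded Lipschitz domain, on which $X$ has a density bounded away from $0$ and $\infty$.
\end{assumption}

\subsection{The wide network and its tangent kernel}

Fix a depth $L\ge1$ and a constant $C_0$. Take hidden widths $m\le m_1,\dots,m_L\le C_0m$. With $\sigma(a)=\max(a,0)$ and $c_k=\sqrt{2/m_k}$, put
\[
a_0=x,\qquad z_{k+1}=W_ka_k+b_k\quad(0\le k\le L),\qquad a_k=c_k\sigma(z_k)\quad(1\le k\le L),
\]
where $z_{L+1}$ is scalar. The vector $\theta$ collects all weights and biases. At the initial value $\theta_0$, the entries of $W_0,\dots,W_L$ and $b_0$ are independent standard normal, and the other biases are zero. The fitted function is $f_\theta(x)=z_{L+1}(\theta,x)-z_{L+1}(\theta_0,x)$. This is the network of YCY.

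By backpropagation, the $(W_k,b_k)$ block of $\nabla f_\theta(x)$ is $\delta_{k+1}(a_k^T,1)$, where
\begin{equation}\label{e:back}
\delta_{L+1}=1,\qquad \delta_k=c_kD_kW_k^T\delta_{k+1},\qquad D_k=\operatorname{diag}\sigma'(z_k).
\end{equation}
At a kink we allow any slope in $[0,1]$, and we also allow convex combinations of the resulting gradients. Everything below holds for every such choice.

Let $\bar x=(x,1)$, and define
\[
\kappa_0(u)=\frac12+\frac{\arcsin u}{\pi},\qquad \kappa_1(u)=\frac{\sqrt{1-u^2}}{\pi}+u\kappa_0(u),\qquad
\rho_0=\frac{\ip{\bar x}{\bar x'}}{|\bar x||\bar x'|},\qquad \rho_k=\kappa_1(\rho_{k-1}).
\]
The NTK is
\begin{equation}\label{e:K}
K(x,x')=\sum_{k=0}^L\big(|\bar x||\bar x'|\rho_k+\ind\{k\ge1\}\big)\prod_{j=k}^{L-1}\kappa_0(\rho_j).
\end{equation}
Let $\cH$ be its RKHS on $\Omega$. For $0<\lambda\le1$ set
\[
\eps=\lambda^{1/(d+1)},\qquad \|g\|_\lambda^2=\|g\|_2^2+\lambda\|g\|_\cH^2 .
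\]
The first proposition contains all that the statistical argument needs to know about $\cH$.

\begin{proposition}\label{p:kernel}
Let Assumption \ref{a:design} hold.

(1) Every $g\in\cH$ satisfies $\|g\|_\infty\le C\eps^{-d/2}\|g\|_\lambda$.

(2) We have $\cW^{(d+1)/2,2}(\Omega)\subset\cH$. If $g\in\cW^{\alpha,2}(\Omega)$ with $d/2<\alpha\le(d+1)/2$, there are $g_\eps\in\cH$ and a constant $C_g$ such that
\[
\|g-g_\eps\|_2+\sqrt\lambda\,\|g_\eps\|_\cH\le C_g\eps^\alpha,\qquad \|g-g_\eps\|_\infty\le C_g\eps^{\alpha-d/2}.
\]
\end{proposition}

The second contains all that is needed about the random initialization.

\begin{proposition}\label{p:net}
With probability at least $1-C\exp(-cm^{1/8})$,
\begin{equation}\label{e:net}
\big|\ip{\nabla f_\theta(x)}{\nabla f_{\theta'}(x')}-K(x,x')\big|\le Cm^{-1/16}
\end{equation}
for all $x,x'\in\Omega$ and all $\theta,\theta'$ within distance $m^{1/8}$ of $\theta_0$.
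\end{proposition}

Place the initializations for all widths on one probability space, independent of the sample. For each $m$ there are at most $(C_0m)^L$ architectures. By a union bound, for each $\xi\in(0,1)$ there is an event $\mathcal E_\xi$ of probability at least $1-\xi$ on which \eqref{e:net} holds for every architecture with $m\ge C\log^8(2/\xi)$. This event depends only on the initialization, so the width may be chosen using the data.

\subsection{Penalized M-estimation}

For $\eta=(\beta,f)$ write $\eta[O]=(Z^T\beta,f(X))\in\R^2$ and $\ell_\eta=\ell(\eta[O],Y)$. Let $\ell_1'(\eta)$ and $\ell_2'(\eta)$ be the partial derivatives of the loss in the two coordinates of $\eta[O]$. The true parameter $\eta_0=(\beta_0,f_0)$ minimizes $P\ell_\eta$ over $\R^p\times L^2(P_X)$.

\begin{assumption}[Loss]\label{a:loss}
For each $y$, the map $u\mapsto\ell(u,y)$ is nonnegative and convex on $\R^2$, with $B$-Lipschitz gradient. Also $\E\,\ell(0,Y)<\infty$.
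\end{assumption}

Assumptions \ref{a:design} and \ref{a:loss} follow from the standing conditions of YCY, where the gradient is also Lipschitz in $y$ and $\E Y^2<\infty$. The network criterion and its kernel counterpart are
\[
L_n(\beta,\theta)=\Pn\ell_{(\beta,f_\theta)}+\lambda|\theta-\theta_0|^2,\qquad F(\eta)=\Pn\ell_\eta+\lambda\|f\|_\cH^2 .
\]
The function $F$ is convex on the Hilbert space $\R^p\times\cH$, whose norm we denote by $\|\cdot\|$. Its gradient
\[
\nabla F(\eta)=\big(\Pn[\ell_1'(\eta)Z],\ \Pn[\ell_2'(\eta)K(\cdot,X)]+2\lambda f\big)
\]
is $C$-Lipschitz. Let $L_0=\Pn\ell(0,Y)$ be the initial loss, so that $L_0=O_p(1)$.

\subsection{Gradient flows and their comparison}

The estimator is $\hat\eta_t=(\hat\beta_t,\hat f_t)$ with $\hat f_t=f_{\hat\theta_t}$. Here $(\hat\beta_t,\hat\theta_t)$ is any locally absolutely continuous path starting at $(0,\theta_0)$ such that, for almost every $t$,
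\begin{equation}\label{e:flow}
\frac{d}{dt}\hat\beta_t=-\Pn[\ell_1'(\hat\eta_t)Z],\qquad
\frac{d}{dt}\hat\theta_t=-\Pn[\ell_2'(\hat\eta_t)\nabla f_{\hat\theta_t}(X)]-2\lambda(\hat\theta_t-\theta_0).
\end{equation}
The kernel flow $\tilde\eta_t=(\tilde\beta_t,\tilde f_t)$ solves $\frac{d}{dt}\tilde\eta_t=-\nabla F(\tilde\eta_t)$ and starts at zero.

\begin{theorem}\label{t:gap}
Let Assumptions \ref{a:design} and \ref{a:loss} hold, and let $0<\lambda\le1$. On $\mathcal E_\xi$, for every sample and every $t\ge0$, the width condition
\begin{equation}\label{e:width}
m\ge C\big\{n(1+t)(1+L_0)/\lambda\big\}^{16}+C\log^8(2/\xi)
\end{equation}
with $C$ large enough implies $|\hat\beta_t-\tilde\beta_t|+\|\hat f_t-\tilde f_t\|_\infty\le1/n$.
\end{theorem}

YCY ask for a width polynomial in $n$, $\lambda^{-1}$, $L_0$, $\log(1/\xi)$ and $e^t$. Condition \eqref{e:width} has $t$ in place of $e^t$. In their Remark 2.2, the training time $t=t_n$ is chosen to make the kernel flow nearly stationary. We require only that
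\begin{equation}\label{e:time}
\|\nabla F(\tilde\eta_t)\|=O_p(1/n).
\end{equation}
Both of their schedules achieve this.

\begin{proposition}\label{p:time}
Under Assumptions \ref{a:design} and \ref{a:loss}, condition \eqref{e:time} holds in either of the following cases.

(1) $F$ has a minimizer of norm $\tilde B$, and $t\ge cn^2\tilde B^2$.

(2) $F$ is $\mu$-strongly convex on $\R^p\times\operatorname{span}\{K(\cdot,X_i):i\le n\}$, and $t\ge\mu^{-1}\log n$.
\end{proposition}

\section{Statistical theory of the trained estimator}

The remaining assumptions are those of YCY, with the same numbering.

\begin{assumption}[Huberized margin]\label{a:margin}
There is $c_0>0$ such that, for all $\beta\in\R^p$ and $f\in\cH$,
\[
P(\ell_\eta-\ell_{\eta_0})\ge c_0\,\frac{|\beta-\beta_0|^2+\|f-f_0\|_2^2}{1+|\beta-\beta_0|+\|f-f_0\|_\infty}.
\]
\end{assumption}

\begin{assumption}\label{a:in}
$f_0\in\cH$. In this case we set $s=(d+1)/2$.
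\end{assumption}

\begin{assumptionprime}
$f_0\notin\cH$, and $f_0\in\cW^{s,2}(\Omega)$ for some $s>d/2$.
\end{assumptionprime}

In the latter case $s<(d+1)/2$, by Proposition \ref{p:kernel}(2).

The scores are $S_1(\eta)=\ell_1'(\eta)Z$ and $S_2(\eta)[h]=\ell_2'(\eta)h(X)$. Let $S_{11}$ and $S_{21}[h]$ be their derivatives in $\beta$ at $\eta_0$. Let $S_{12}[g]$ and $S_{22}[h][g]$ be their derivatives in $f$ at $\eta_0$, in the direction $g$. A vector $h$ is treated componentwise.

\begin{assumption}\label{a:semi}
(1) There is $\tilde h\in\cW^{s',2}(\Omega)^p$, for some $s'>d/2$, such that $P(S_{12}[g]-S_{22}[\tilde h][g])=0$ for all $g\in L^2(P_X)$. The matrix $A=P(S_{11}-S_{21}[\tilde h])$ is nonsingular.

(2) Put $\tilde S(\eta)=S_1(\eta)-S_2(\eta)[\tilde h]$. For every $\gamma_n=o(n^{-1/4})$, uniformly over $|\beta-\beta_0|+\|f-f_0\|_2\le\gamma_n$,
\begin{align*}
P\{\tilde S(\eta)-\tilde S(\eta_0)\}={}&A(\beta-\beta_0)+P\big(S_{12}[f-f_0]-S_{22}[\tilde h][f-f_0]\big)\\
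&+o(|\beta-\beta_0|)+O(\|f-f_0\|_2^2).
\end{align*}
\end{assumption}

\begin{theorem}\label{t:main}
Suppose that Assumptions \ref{a:design}, \ref{a:loss}, \ref{a:margin} and \ref{a:semi} hold, together with Assumption \ref{a:in} or 4$'$. Take $\lambda\asymp n^{-(d+1)/(2s+d)}$, a training time $t$ satisfying \eqref{e:time}, and a width satisfying \eqref{e:width}. Then for every initialization in $\mathcal E_\xi$, hence with probability at least $1-\xi$ over the initialization,
\begin{equation}\label{e:rate}
\|\hat f_t-f_0\|_2^2=O_p\big(n^{-2s/(2s+d)}\big)
\end{equation}
and
\begin{equation}\label{e:normal}
\sqrt n(\hat\beta_t-\beta_0)=-\sqrt n\,A^{-1}\Pn\tilde S(\eta_0)+o_p(1)\xrightarrow{d}N(0,\Sigma),
\end{equation}
where $\Sigma=A^{-1}P\{\tilde S(\eta_0)\tilde S(\eta_0)^T\}(A^{-1})^T$.
\end{theorem}

Under Assumption \ref{a:in}, both $\lambda$ and the rate are of order $n^{-(d+1)/(2d+1)}$. Theorem \ref{t:main} therefore covers both cases of Theorem 3.1 of YCY. Their rates carry an extra factor $\log n$, and they assume in addition that $\hat\beta_t$ and $P\ell_{\hat\eta_t}$ are bounded. The index $s'$ need not equal $s$.

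\begin{remark}
YCY print the linear term in \eqref{e:normal} with a plus sign. Since $\tilde S$ is a derivative of a loss that is minimized, the sign must be negative, as the next section illustrates. The limit law is unaffected.
\end{remark}

\section{An example}

Let $Y=Z^T\beta_0+f_0(X)+e$ with $\E[e\mid Z,X]=0$ and $\E e^2<\infty$, and take $\ell(u,y)=(y-u_1-u_2)^2/2$. Then $\tilde h=\E[Z\mid X]$ and $A=\E[(Z-\tilde h)(Z-\tilde h)^T]$. Suppose that $A$ is nonsingular and $\tilde h\in\cW^{s',2}(\Omega)^p$ with $s'>d/2$. The identity
\[
2P(\ell_\eta-\ell_{\eta_0})=(\beta-\beta_0)^TA(\beta-\beta_0)+\|f-f_0+\tilde h^T(\beta-\beta_0)\|_2^2
\]
gives Assumption \ref{a:margin}. Moreover $\tilde S(\eta)=-\{Y-Z^T\beta-f(X)\}(Z-\tilde h)$, so $P\tilde S(\eta)=A(\beta-\beta_0)$ exactly and Assumption \ref{a:semi} holds. Under the remaining conditions of Theorem \ref{t:main}, we recover the familiar expansion
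\[
\sqrt n(\hat\beta_t-\beta_0)=\sqrt n\,A^{-1}\Pn[e(Z-\tilde h)]+o_p(1).
\]

\appendix
\section{Proofs}

Besides the Bernstein, Hoeffding and Plancherel theorems, we use the following standard facts. For (c) and (d), see \citet[Chapters 4, 6 and 7]{vershynin}.
\begin{enumerate}
\item[(a)] Write $K_1\succeq K_2$ if $K_1-K_2$ is a positive semidefinite kernel. If $K\succeq c\ip{\Phi(\cdot)}{\Phi(\cdot)}$ for a Hilbert-valued map $\Phi$, then $\ip{q}{\Phi(\cdot)}\in\cH$, with norm at most $c^{-1/2}\|q\|$ \citep{aronszajn}.
\item[(b)] Let $(U,V)$ be a centered Gaussian pair with unit variances and correlation $\rho$. Then $2\Pr(U>0,V>0)=\kappa_0(\rho)$ and $2\E\sigma(U)\sigma(V)=\kappa_1(\rho)$ \citep{cho}.
\item[(c)] A standard Gaussian matrix with both dimensions $O(m)$ has norm $O(\sqrt m)$, except with probability $2e^{-m}$. For a standard Gaussian vector $w$, a square matrix $Q$ and $\tau\ge1$, we have $\Pr(|w^TQw-\tr Q|>\tau\|Q\|_F)\le2e^{-c\tau}$.
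\item[(d)] For independent standard normal $N_i$, we have $\E\sup_\phi|(\Pn-P)\phi|\le Cn^{-1}\E\sup_\phi|\sum_iN_i\phi(O_i)|$. Of two centered Gaussian processes, the one whose increments all have smaller variance has the smaller expected supremum (Sudakov--Fernique).
\item[(e)] A nonnegative function $\phi$ on a Hilbert space with $B$-Lipschitz gradient satisfies $\|\nabla\phi\|^2\le2B\phi$. This follows by taking a gradient step of size $1/B$.
\end{enumerate}

\subsection{Proof of Proposition \ref{p:kernel}}

Both $\kappa_0$ and $\kappa_1$ are power series on $[-1,1]$ with nonnegative coefficients, because $\kappa_1'=\kappa_0$ and $\kappa_1(0)>0$. Hence every $\rho_k$ is a positive semidefinite kernel, and $\kappa_0(\rho_k)\succeq1/2$. Products preserve positive semidefiniteness. Keeping only the terms $k=0$ and $k=L$ of \eqref{e:K}, and using $|\bar x||\bar x'|\rho_0=1+x^Tx'\succeq1$, we obtain
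\begin{equation}\label{e:dom}
K\succeq1+2^{1-L}\kappa_0(\rho_0).
\end{equation}

\emph{Part (1).} The angle $\vartheta$ between $\bar x$ and $\bar x'$ is at most $|x-x'|$. Since $0\le\kappa_1'\le1$ and $\kappa_1(1)=1$, we have $\cos\vartheta\le\rho_k\le1$. So $\rho_k$ and $\kappa_0(\rho_k)$ are both within $\vartheta$ of $1$, and $|K(x,x')-K(x,x)|\le C|x-x'|$. It follows that
\begin{equation}\label{e:holder}
\|K(\cdot,x)-K(\cdot,x')\|_\cH^2\le C|x-x'|.
\end{equation}
Thus $g(x)^2\le2g(y)^2+C\eps\|g\|_\cH^2$ whenever $|x-y|\le\eps$. By Assumption \ref{a:design}, the set of such $y\in\Omega$ has $P_X$-measure at least $c\eps^d$. Averaging over it gives
\[
g(x)^2\le C\eps^{-d}\big(\|g\|_2^2+\eps^{d+1}\|g\|_\cH^2\big)=C\eps^{-d}\|g\|_\lambda^2 .
\]

\emph{Part (2).} Let $\Omega$ lie in the ball of radius $R$ about the origin, and let $\mathbb S$ be the unit sphere of $\R^d$. For a standard Gaussian $(U,V)\in\R^d\times\R$, put $\omega=U/|U|$ and $\tau=-V/|U|$. Then $\omega$ is uniform on $\mathbb S$, and $\tau$ is an independent scaled Student variable, whose density is bounded below on $[-R,R]$. By (b) and \eqref{e:dom},
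\begin{equation}\label{e:step}
K(x,x')\succeq1+c\int_{\mathbb S}\int_{-R}^R\ind\{\omega^Tx>\tau\}\,\ind\{\omega^Tx'>\tau\}\,d\tau\,d\omega .
\end{equation}

Let $g(x)=\int\hat g(\zeta)e^{i\zeta^Tx}d\zeta$ belong to $\cW^{(d+1)/2,2}(\R^d)$. In polar coordinates,
\[
g(x)=\int_{\mathbb S}g_\omega(\omega^Tx)\,d\omega,\qquad g_\omega(\tau)=\int_0^\infty\hat g(\nu\omega)e^{i\nu\tau}\nu^{d-1}d\nu .
\]
The one-dimensional Plancherel theorem gives
\[
\int_{\mathbb S}\int_\R|g_\omega'(\tau)|^2d\tau\,d\omega=2\pi\int|\hat g(\zeta)|^2|\zeta|^{d+1}d\zeta .
\]
In particular, almost every $g_\omega$ is locally absolutely continuous, so for $x\in\Omega$
\[
g(x)=\int_{\mathbb S}g_\omega(-R)\,d\omega+\int_{\mathbb S}\int_{-R}^Rg_\omega'(\tau)\,\ind\{\omega^Tx>\tau\}\,d\tau\,d\omega .
\]
The first term has modulus at most $\int|\hat g|\le C\|g\|_{\cW^{(d+1)/2,2}}$. Taking real parts and applying (a) to \eqref{e:step} yields $\|g\|_\cH\le C\|g\|_{\cW^{(d+1)/2,2}}$.

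Finally, extend $g\in\cW^{\alpha,2}(\Omega)$ to $\R^d$, and define $g_\eps$ by restricting $\hat g$ to $|\zeta|\le1/\eps$. Plancherel's theorem gives $\|g-g_\eps\|_2\le C_g\eps^\alpha$ and $\|g_\eps\|_\cH\le C_g\eps^{\alpha-(d+1)/2}$. The Cauchy--Schwarz inequality gives $\|g-g_\eps\|_\infty\le\int_{|\zeta|>1/\eps}|\hat g|\le C_g\eps^{\alpha-d/2}$. \qed

\subsection{Proof of Proposition \ref{p:net}}

We may assume that $m$ is large. Call an event \emph{likely} if it fails with probability at most $C\exp(-cm^{1/8})$. An intersection of polynomially many likely events is likely. By (c), it is likely that $\|W_k\|\le C\sqrt m$ for all $k$. In Steps 1 and 2 we work at $\theta_0$ with fixed $x,x'$, and primes mark quantities computed at $x'$.

\emph{Step 1: forward pass.} Given the earlier layers, the coordinate pairs of $(z_k,z_k')$ are independent centered Gaussian pairs. Their covariance is the Gram matrix of $(a_{k-1},a_{k-1}')$, or of $(\bar x,\bar x')$ when $k=1$. Apply (b) and Bernstein's inequality, by induction on $k$, to the pairs $(x,x)$, $(x,x')$ and $(x',x')$. Since $|\bar x|,|\bar x'|\ge1$, $\kappa_1$ is Lipschitz and $\kappa_0$ is $\frac12$-H\"older, it is likely that for $1\le k\le L$
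\begin{equation}\label{e:fwd}
\ip{a_k}{a_k'}=|\bar x||\bar x'|\rho_k+O(m^{-1/4}),\qquad c_k^2\tr(D_kD_k')=\kappa_0(\rho_{k-1})+O(m^{-1/8}).
\end{equation}
The conditional variances are then bounded below. So, by Hoeffding's inequality, it is also likely that
\begin{equation}\label{e:count}
\#\{j:|z_{k,j}|\le m^{-1/4}\}\le Cm^{3/4}.
\end{equation}

\emph{Step 2: backward pass.} Put $w=W_L^T$, $J_L=c_LD_L$ and $J_k=c_kJ_{k+1}W_kD_k$ for $1\le k<L$. Then $\delta_k=J_k^Tw$ and $\|J_k\|\le Cm^{-1/2}$. The vector $w$ is standard Gaussian and independent of the hidden layers. Given those layers, each coordinate of $W_k^T\delta_{k+1}$ is centered Gaussian with bounded variance. Also $\|J_kJ_k'^T\|_F\le Cm^{-1/2}$. By (c) with $\tau=m^{1/4}$, it is therefore likely that
\begin{equation}\label{e:bwd}
\|W_k^T\delta_{k+1}\|_\infty\le m^{1/16},\qquad \ip{\delta_k}{\delta_k'}=T_k+O(m^{-1/4}),\qquad\text{where }T_k=\tr(J_kJ_k'^T).
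\end{equation}

Now $T_L$ is given by \eqref{e:fwd}. For $k<L$,
\[
T_k=\tr(QW_k\Lambda W_k^T),\qquad Q=J_{k+1}'^TJ_{k+1},\qquad \Lambda=c_k^2D_kD_k' .
\]
Here $\tr Q=T_{k+1}$, and $\|Q\|$ and $\|\Lambda\|$ are $O(1/m)$. Let $\Pi$ be the orthogonal projection onto the span of $a_k$ and $a_k'$. The matrix $\Lambda$ does not involve $W_k$, and $Q$ involves it only through $W_k\Pi$. Take an independent copy $W^*$ of $W_k$ and set $G=W_k(I-\Pi)+W^*\Pi$. Conditionally on $W_k\Pi$ and all other layers, $G$ is standard Gaussian. Hence it is independent of $(Q,\Lambda)$.

The difference $W_k-G$ has rank at most two, and it is likely to have norm $O(\sqrt m)$. So replacing $W_k$ by $G$ changes $T_k$ by $O(1/m)$. The resulting quantity $\tr(QG\Lambda G^T)$ is a quadratic form in the entries of $G$. Its matrix $\Lambda\otimes Q$ has trace $T_{k+1}\tr\Lambda$ and Frobenius norm $O(1/m)$. By (c), it is likely that $T_k=T_{k+1}\tr\Lambda+O(m^{-3/4})$. Together with \eqref{e:fwd} and \eqref{e:bwd}, this gives
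\[
\ip{\delta_{k+1}}{\delta_{k+1}'}=\prod_{j=k}^{L-1}\kappa_0(\rho_j)+O(m^{-1/8})\qquad(0\le k\le L).
\]
Summing over the blocks of the gradient,
\begin{equation}\label{e:init}
\ip{\nabla f_{\theta_0}(x)}{\nabla f_{\theta_0}(x')}=\sum_{k=0}^L(\ip{a_k}{a_k'}+1)\ip{\delta_{k+1}}{\delta_{k+1}'}=K(x,x')+O(m^{-1/8}).
\end{equation}

\emph{Step 3: perturbation.} It is likely that all the preceding bounds hold at every pair of points of an $m^{-1/2}$-net of $\Omega$ of size $O(m^{d/2})$. The rest is deterministic. Let $x$ be a net point, $|y-x|\le m^{-1/2}$ and $|\theta-\theta_0|\le m^{1/8}$. Write $\Delta$ for the change in a quantity from $(\theta_0,x)$ to $(\theta,y)$. The perturbed weight matrices still have norm $O(\sqrt m)$, and $|a_k|$ and $|\delta_k|$ are bounded. From
\[
|\Delta z_{k+1}|\le C\sqrt m\,|\Delta a_k|+Cm^{1/8},\qquad |\Delta a_k|\le c_k|\Delta z_k|,\qquad |\Delta a_0|\le m^{-1/2},
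\]
induction gives $|\Delta z_k|\le Cm^{1/8}$ and $|\Delta a_k|\le Cm^{-3/8}$.

The $j$th slope in $D_k$ can change only if $|z_{k,j}|\le m^{-1/4}$ or $|\Delta z_{k,j}|\ge m^{-1/4}$. By \eqref{e:count} and the bound on $|\Delta z_k|$, at most $Cm^{3/4}$ slopes change. So \eqref{e:bwd} gives $|(\Delta D_k)W_k^T\delta_{k+1}|\le Cm^{3/8+1/16}$. Changing the three factors in \eqref{e:back} one at a time,
\[
|\Delta\delta_k|\le Cc_k\big(m^{7/16}+m^{1/8}+\sqrt m\,|\Delta\delta_{k+1}|\big)\le Cm^{-1/16}+C|\Delta\delta_{k+1}| .
\]
Since $\Delta\delta_{L+1}=0$, we obtain $|\nabla f_\theta(y)-\nabla f_{\theta_0}(x)|\le Cm^{-1/16}$, and this bound passes to convex combinations. By \eqref{e:holder}, moving the arguments of $K$ to the net changes it by $O(m^{-1/4})$. Now \eqref{e:net} follows from \eqref{e:init}. \qed

\subsection{Proofs of Theorem \ref{t:gap} and Proposition \ref{p:time}}

\begin{proof}[Proof of Theorem \ref{t:gap}]
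An absolutely continuous function has derivative zero almost everywhere on its zero set. Applying this to each preactivation shows that the chain rule holds almost everywhere along absolutely continuous paths of parameters, for every choice of slopes \citep[cf.][]{bolte}. Hence $L_n$ is nonincreasing along \eqref{e:flow}. With (e), this gives at all times
\[
|\hat\theta_t-\theta_0|\le\sqrt{L_0/\lambda}\le m^{1/8},\qquad \Pn|\ell_2'(\hat\eta_t)|\le\sqrt{2BL_0}.
\]
So \eqref{e:net} applies along the whole path.

Define $g_t\in\cH$ by $g_0=0$ and
\[
\frac{d}{dt}g_t=-\Pn[\ell_2'(\hat\eta_t)K(\cdot,X)]-2\lambda g_t .
\]
Fix $x\in\Omega$ and a gradient $v=\nabla f_\theta(x)$ with $|\theta-\theta_0|\le m^{1/8}$. By \eqref{e:flow} and \eqref{e:net}, the function $q(t)=\ip{v}{\hat\theta_t-\theta_0}-g_t(x)$ satisfies $q(0)=0$ and $|q'+2\lambda q|\le Cm^{-1/16}\sqrt{L_0}$. Therefore, for all $t$,
\[
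|q(t)|\le\gamma:=Cm^{-1/16}\sqrt{L_0}/\lambda .
\]
The value $\hat f_t(x)$ is the average of $\ip{\nabla f_\theta(x)}{\hat\theta_t-\theta_0}$ over $\theta$ in the segment from $\theta_0$ to $\hat\theta_t$. Hence $\|\hat f_t-g_t\|_\infty\le\gamma$.

Since the gradient of $\ell$ is Lipschitz, $\bar\eta_t=(\hat\beta_t,g_t)$ satisfies $\|\frac{d}{dt}\bar\eta_t+\nabla F(\bar\eta_t)\|\le C\gamma$. Since $F$ is convex, $\nabla F$ is monotone, and so
\[
\frac12\frac{d}{dt}\|\bar\eta_t-\tilde\eta_t\|^2\le C\gamma\|\bar\eta_t-\tilde\eta_t\| .
\]
Thus $\|\bar\eta_t-\tilde\eta_t\|\le C\gamma t$. As $K$ is bounded, $|\hat\beta_t-\tilde\beta_t|+\|\hat f_t-\tilde f_t\|_\infty\le C\gamma(1+t)$, which is at most $1/n$ by \eqref{e:width}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:time}]
Let $D(t)=F(\tilde\eta_t)-\inf F$. Then $-D'=\|\nabla F(\tilde\eta_t)\|^2\le CD$ by (e), so it suffices to show that $D(t)=O_p(n^{-2})$. In case (1), let $\eta^\circ$ be the minimizer. Convexity gives $\frac12\frac{d}{dt}\|\tilde\eta_t-\eta^\circ\|^2\le-D(t)$, and $D$ is nonincreasing, so $2tD(t)\le\tilde B^2$. In case (2), the stated subspace contains the flow, and projecting onto it does not increase $F$. Hence $D'\le-2\mu D$ and $D(t)\le e^{-2\mu t}L_0$.
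\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By Theorem \ref{t:gap}, it suffices to prove \eqref{e:rate} and \eqref{e:normal} for $\tilde\eta=\tilde\eta_t$, which does not depend on the initialization. Put $r=\eps^s$, and for $\eta\in\R^p\times\cH$ let $\|\eta\|_\lambda^2=|\beta|^2+\|f\|_\lambda^2$. The choice of $\lambda$ gives
\[
n^{-1/2}\asymp r\eps^{d/2},\qquad n\lambda\asymp\eps^{1-2s}\to\infty .
\]
Since $\|v\|\le\lambda^{-1/2}\|v\|_\lambda$, condition \eqref{e:time} implies
\begin{equation}\label{e:stat}
\sup_{\|v\|_\lambda\le1}|\ip{\nabla F(\tilde\eta)}{v}|=o_p(n^{-1/2}).
\end{equation}
Nothing else about $\tilde\eta$ will be used.

By (e), $\ell_1'(\eta_0)$ and $\ell_2'(\eta_0)$ are square integrable. Because $\eta_0$ minimizes the risk and the gradient of $\ell$ is Lipschitz, for all $g\in L^2(P_X)$ and all $\eta$,
\begin{equation}\label{e:foc}
PS_1(\eta_0)=0,\qquad PS_2(\eta_0)[g]=0,\qquad P(\ell_\eta-\ell_{\eta_0})\le C\big(|\beta-\beta_0|^2+\|f-f_0\|_2^2\big).
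\end{equation}
Let $\eta_*=(\beta_0,f_*)$, with $f_*=f_0$ under Assumption \ref{a:in} and $f_*=(f_0)_\eps$ under Assumption 4$'$. In both cases,
\begin{equation}\label{e:star}
\|f_*-f_0\|_2+\sqrt\lambda\,\|f_*\|_\cH\le Cr,\qquad \|f_*-f_0\|_\infty\le C\eps^{s-d/2}.
\end{equation}
For $M\ge1$, let $\cB_M=\{\eta:\|\eta-\eta_*\|_\lambda\le Mr\}$. Constants below do not depend on $M$.

\begin{lemma}\label{l:emp}
Suppose that $|\psi_\eta(O)-\psi_{\eta'}(O)|\le\Gamma(O)\,|\eta[O]-\eta'[O]|$ for all $\eta,\eta'\in\cB_M$. Then
\[
\E\sup_{\eta\in\cB_M}|(\Pn-P)(\psi_\eta-\psi_{\eta_*})|\le CMr^2(P\Gamma^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Symmetrize by (d) and condition on the sample. The process $\sum_iN_i(\psi_{\eta_*+v}-\psi_{\eta_*})(O_i)$ is symmetric and vanishes at $v=0$, so dropping the absolute value costs at most a factor two. Its increments are dominated by those of the linear process
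\[
v\mapsto\sum_i\Gamma(O_i)\ip{N_i'}{v[O_i]},\qquad N_i'\sim N(0,I_2)\text{ independent}.
\]
By Proposition \ref{p:kernel}(1), each coordinate of $v\mapsto v[O_i]$ is a linear functional of norm at most $C\eps^{-d/2}$ for the Hilbert norm $\|\cdot\|_\lambda$. The linear process therefore has expected squared norm at most $C\eps^{-d}\sum_i\Gamma(O_i)^2$. By (d) and Jensen's inequality, the expectation in the lemma is at most $CMr(P\Gamma^2)^{1/2}(n\eps^d)^{-1/2}$. Finally, $(n\eps^d)^{-1/2}\asymp r$.
\end{proof}

\emph{Step 1: the rate.} Fix $M$. By Proposition \ref{p:kernel}(1) and \eqref{e:star}, for large $n$ every $\eta\in\cB_M$ satisfies
\[
|\beta-\beta_0|+\|f-f_0\|_\infty\le CM\eps^{s-d/2}\le1 .
\]
This has two consequences. The denominator in Assumption \ref{a:margin} is at most $2$ on $\cB_M$. Also, Lemma \ref{l:emp} applies to $\psi_\eta=\ell_\eta$ with $\Gamma=|\ell_1'(\eta_0)|+|\ell_2'(\eta_0)|+C$.

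Put $\bar F(\eta)=P(\ell_\eta-\ell_{\eta_0})+\lambda\|f\|_\cH^2$. By \eqref{e:foc} and \eqref{e:star}, $\bar F(\eta_*)\le Cr^2$. By Assumption \ref{a:margin} and \eqref{e:star}, $\bar F(\eta)\ge c\|\eta-\eta_*\|_\lambda^2-Cr^2$ on $\cB_M$. Hence, on the boundary of $\cB_M$,
\[
F(\eta)-F(\eta_*)\ge(cM^2-C)r^2-U,\qquad U=\sup_{\cB_M}|(\Pn-P)(\ell_\eta-\ell_{\eta_*})|,
\]
and $\E U\le CMr^2$. For large $M$, Markov's inequality shows that with probability at least $1-C/M$ the right side is at least $Mr^2$. On that event,
\[
F(\eta)-F(\eta_*)\ge r\|\eta-\eta_*\|_\lambda
\]
on the boundary of $\cB_M$. By convexity along rays from $\eta_*$, the same holds everywhere outside $\cB_M$. On the other hand, convexity and \eqref{e:stat} give
\[
F(\tilde\eta)-F(\eta_*)\le\ip{\nabla F(\tilde\eta)}{\tilde\eta-\eta_*}\le o_p(r)\,\|\tilde\eta-\eta_*\|_\lambda .
\]
So $\tilde\eta\in\cB_M$ with probability at least $1-C/M-o(1)$. With \eqref{e:star}, we conclude that
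\begin{equation}\label{e:loc}
|\tilde\beta-\beta_0|+\|\tilde f-f_0\|_2+\sqrt\lambda\,\|\tilde f\|_\cH=O_p(r).
\end{equation}
This proves \eqref{e:rate}.

\emph{Step 2: asymptotic normality.} Let $\alpha=\min\{s',(d+1)/2\}$. Since both $s$ and $\alpha$ exceed $d/2$,
\begin{equation}\label{e:small}
r^2+r\eps^\alpha=o(r\eps^{d/2})=o(n^{-1/2}).
\end{equation}
Fix a coordinate $j$ with unit vector $e_j$. Let $h_\eps$ be the approximation of $\tilde h_j$ from Proposition \ref{p:kernel}(2), and set
\[
\psi_\eta=\ell_1'(\eta)Z_j-\ell_2'(\eta)h_\eps(X).
\]
We estimate the three terms of the identity $\Pn\psi_{\tilde\eta}=(\Pn-P)\psi_{\tilde\eta}+P\psi_{\tilde\eta}$.

First, the direction $(e_j,-h_\eps)$ has bounded $\|\cdot\|_\lambda$-norm. By \eqref{e:stat} and \eqref{e:loc},
\[
\Pn\psi_{\tilde\eta}=\ip{\nabla F(\tilde\eta)}{(e_j,-h_\eps)}+2\lambda\ip{\tilde f}{h_\eps}_\cH=o_p(n^{-1/2})+O_p(r\eps^\alpha).
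\]

Second, $h_\eps$ is uniformly bounded, so Lemma \ref{l:emp} applies to $\psi$ with constant $\Gamma$. Moreover $\psi_{\eta_*}\to\tilde S_j(\eta_0)$ in $L^2(P)$, because $f_*\to f_0$ and $h_\eps\to\tilde h_j$ uniformly. Since $P\tilde S(\eta_0)=0$ by \eqref{e:foc}, Step 1 and Chebyshev's inequality give
\[
(\Pn-P)\psi_{\tilde\eta}=(\Pn-P)\psi_{\eta_*}+O_p(r^2)=\Pn\tilde S_j(\eta_0)+o_p(n^{-1/2})+O_p(r^2).
\]

Third, by \eqref{e:foc}, \eqref{e:loc} and the Cauchy--Schwarz inequality,
\[
P\psi_{\tilde\eta}-P\tilde S_j(\tilde\eta)=P\big[\{\ell_2'(\tilde\eta)-\ell_2'(\eta_0)\}(\tilde h_j-h_\eps)\big]=O_p(r\eps^\alpha).
\]
As $r=o(n^{-1/4})$, Assumption \ref{a:semi} gives $P\tilde S(\tilde\eta)=A(\tilde\beta-\beta_0)+o_p(|\tilde\beta-\beta_0|)+O_p(r^2)$.

Combining these estimates for all $j$ and using \eqref{e:small},
\[
A(\tilde\beta-\beta_0)+o_p(|\tilde\beta-\beta_0|)=-\Pn\tilde S(\eta_0)+o_p(n^{-1/2}).
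\]
The vector $\tilde S(\eta_0)$ is centered and square integrable, and $A$ is nonsingular. Hence $\tilde\beta-\beta_0=O_p(n^{-1/2})$, and \eqref{e:normal} follows from the central limit theorem. \qed

\begin{thebibliography}{99}\small
\bibitem[Allen-Zhu et~al.(2019)]{allenzhu} Allen-Zhu, Z., Li, Y. and Song, Z. (2019). A convergence theory for deep learning via over-parameterization. \emph{ICML}.
\bibitem[Aronszajn(1950)]{aronszajn} Aronszajn, N. (1950). Theory of reproducing kernels. \emph{Trans. Amer. Math. Soc.} 68.
\bibitem[Arora et~al.(2019)]{arora} Arora, S., Du, S., Hu, W., Li, Z., Salakhutdinov, R. and Wang, R. (2019). On exact computation with an infinitely wide neural net. \emph{NeurIPS}.
\bibitem[Bach(2017)]{bach} Bach, F. (2017). Breaking the curse of dimensionality with convex neural networks. \emph{J. Mach. Learn. Res.} 18.
\bibitem[Bartlett and Mendelson(2002)]{bartlett} Bartlett, P. and Mendelson, S. (2002). Rademacher and Gaussian complexities: risk bounds and structural results. \emph{J. Mach. Learn. Res.} 3.
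\bibitem[Bietti and Bach(2021)]{bietti} Bietti, A. and Bach, F. (2021). Deep equals shallow for ReLU networks in kernel regimes. \emph{ICLR}.
\bibitem[Bolte and Pauwels(2021)]{bolte} Bolte, J. and Pauwels, E. (2021). Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. \emph{Math. Program.} 188.
\bibitem[Br\'ezis(1973)]{brezis} Br\'ezis, H. (1973). \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland.
\bibitem[Cheng and Shang(2015)]{chengshang} Cheng, G. and Shang, Z. (2015). Joint asymptotics for semi-nonparametric regression models with partially linear structure. \emph{Ann. Statist.} 43.
\bibitem[Cho and Saul(2009)]{cho} Cho, Y. and Saul, L. (2009). Kernel methods for deep learning. \emph{NeurIPS}.
\bibitem[He and Tian(2026)]{he} He, J. and Tian, Z. (2026). Sharp Sobolev sandwich and approximation rates of Radon-domain $L^p$ ridge integral spaces for ReLU$^k$ networks. arXiv:2606.24795.
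\bibitem[Hjort and Pollard(1993)]{hjort} Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Technical report.
\bibitem[Ito(1991)]{ito} Ito, Y. (1991). Representation of functions by superpositions of a step or sigmoid function and their applications to neural network theory. \emph{Neural Networks} 4.
\bibitem[Jacot et~al.(2018)]{jacot} Jacot, A., Gabriel, F. and Hongler, C. (2018). Neural tangent kernel: convergence and generalization in neural networks. \emph{NeurIPS}.
\bibitem[Kalogridis(2026)]{kalogridis} Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert spaces: consistency and rates of convergence. arXiv:2606.22993.
\bibitem[Li et~al.(2024)]{li} Li, Y., Yu, Z., Chen, G. and Lin, Q. (2024). On the eigenvalue decay rates of a class of neural-network related kernel functions defined on general domains. \emph{J. Mach. Learn. Res.} 25.
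\bibitem[Liu et~al.(2025)]{liu} Liu, X., Mao, T. and Xu, J. (2025). Integral representations of Sobolev spaces via ReLU$^k$ activation function and optimal error estimates for linearized networks. arXiv:2505.00351.
\bibitem[Mammen and van~de~Geer(1997)]{mammen} Mammen, E. and van de Geer, S. (1997). Penalized quasi-likelihood estimation in partial linear models. \emph{Ann. Statist.} 25.
\bibitem[van~de~Geer(2002)]{geer} van de Geer, S. (2002). M-estimation using penalties or sieves. \emph{J. Statist. Plann. Inference} 108.
\bibitem[Vershynin(2018)]{vershynin} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem[Yan et~al.(2025)]{ycy} Yan, S., Chen, Z. and Yao, F. (2025). Semiparametric M-estimation with overparameterized neural networks. arXiv:2504.19089.
\bibitem[Zhou et~al.(2026)]{zhou} Zhou, J., Wang, P., Lei, Y., Ying, Y. and Zhou, D.-X. (2026). Optimal rates for generalization of gradient descent methods with deep neural networks. arXiv:2606.06764.
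\end{thebibliography}

\end{document}
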